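\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Isospectral Geometries and the Einstein Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the spectrum of the Laplace operator on functions does not determine whether a closed Riemannian orbifold is Einstein. The examples have dimension twelve and several connected components. On connected closed manifolds we obtain the same conclusion for the Laplace operator of a flat real line bundle. We also construct two regular, spectrally closed spectral triples over $S^3\times\RP^3$ that have the same spectrum, and only one of which is Einstein in the sense of D\k{a}browski, Sitarz and Zalecki.
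\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues of the Laplace operator of a closed manifold determine its volume and its Einstein--Hilbert action. The spectral action principle \cite{ChCo97} builds on facts of this kind and proposes to derive gravity from a spectrum. This gives particular weight to one instance of Kac's problem \cite{Ka66}: \textit{can one hear whether the Einstein equation $\Ric=\lambda g$ is satisfied?}

D\k{a}browski, Sitarz and Zalecki \cite{DSZ23} recovered the Einstein tensor from a Wodzicki residue. They call a spectral triple \textit{Einstein} if the resulting functional is proportional to the metric functional. Their construction uses vector fields or one-forms in addition to the operator. We show that the eigenvalues alone do not suffice, even to decide whether the equation holds.

\subsection{An overview of earlier results}

Patodi \cite{Pa70} proved that the spectra on functions, one-forms and two-forms together determine whether a closed manifold is Einstein. In dimensions two and three the spectrum on functions suffices, since there it detects constant curvature (see \cite{Ta73}).

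Isospectral spaces obtained by Sunada's method \cite{Su85} are locally isometric. Constructions based on torus actions can change the Ricci tensor \cite{GW97,Sc01}. The closest result to ours is that of Gordon and Szab\'o \cite{GS02}, who found isospectral manifolds \textit{with boundary} of which exactly one has constant Ricci curvature. They raised the possibility that the Einstein condition is inaudible for closed manifolds too. We know of no earlier example without boundary, among manifolds or among orbifolds, connected or not. Adelstein and Sandoval \cite{AS17} showed that the spectrum on functions invariant under a compact group does not detect constant curvature of the orbit space. In their examples the groups have positive dimension and one of the orbit spaces is not an orbifold.

We borrow two ideas. One is Ikeda's use of generating functions for the spectra of quotients of spheres \cite{Ik80}. The other is to read a linear relation between heat traces as an isospectrality of disconnected orbifolds, as Doyle and Rossetti did for flat two-dimensional orbifolds \cite{DR08,DR11}. The new point is a relation between products of spheres of \textit{different radii}.

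\subsection{Results and organization}

The main result is proved in Section~\ref{sec2}.

\medskip\noindent
\textbf{Theorem~\ref{main}.} \textit{In dimension $12$, and in every dimension at least $14$, there are closed oriented Riemannian orbifolds with the same Laplace spectrum on functions, one of which is Einstein while the other is not.}
\medskip

The next two sections concern connected closed manifolds. In Section~\ref{sec3} we prove the analogous statement for the Laplace operator of a flat real line bundle (Theorem~\ref{line}). In Section~\ref{sec4} we compute the Einstein functional of a cubic Dirac operator and deduce that being an Einstein spectral triple is not a property of the spectrum (Theorem~\ref{triple}). A lemma on partial fractions is proved in the Appendix.

These results do not settle the question for the untwisted Laplace operator on connected closed manifolds. The orbifolds of Theorem~\ref{main} are disconnected, and their singularities play a role.

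\subsection{Notation}

A closed orbifold is compact, has no boundary, and may have finitely many components, all of the same dimension. It is Einstein if $\Ric=\lambda g$ for a single constant $\lambda$. Every component that occurs below is the quotient of a product of round spheres by a finite group of orientation-preserving isometries. Its spectrum is the spectrum of the non-negative Laplace operator $\Delta$ on invariant functions.

We put $q=e^{-t}$ and write $Z_X=\operatorname{Tr}e^{-t\Delta}$ for the heat trace of $X$. It determines the spectrum with multiplicities. It is additive under disjoint unions and multiplicative under products. By $S^d(r)$ we denote the sphere of radius $r$, for which $\Ric=(d-1)r^{-2}g$, and $\RP^d(r)=S^d(r)/\{\pm1\}$.

As in \cite{DSZ23}, $R$ is the scalar curvature, $G=\Ric-\frac12Rg$, $\W$ is the Wodzicki residue, and $v_{n-1}$ is the volume of the unit sphere in $\mathbb R^n$. Repeated indices are summed.

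\section{The Laplace operator on products of spherical orbifolds}\label{sec2}

We compare quotients of the Einstein manifold $S^9(1)\times S^3(\frac12)$, on which $\Ric=8g$, with a quotient of $S^9(2)\times S^3(\frac14)$, whose Ricci eigenvalues are $2$ and $32$.

\subsection{Generating functions}

For a power series $f=\sum_x f_xz^x$ with polynomially bounded coefficients we set
\[
\la f\ra=\sum_x f_x\,q^{x^2}.
\]
This is linear in $f$. For a finite group $\Lambda\subset SO(2k+2)$ let
\begin{equation}\label{F}
F_\Lambda(z)=\frac{z^k(1-z^2)}{|\Lambda|}\sum_{\gamma\in\Lambda}\frac1{\det(1-z\gamma)} .
\end{equation}

\begin{lem}\label{molien}
If $F_\Lambda(z^{1/r})$ contains only integer powers of $z$, then
\[
Z_{S^{2k+1}(r)/\Lambda}=q^{-k^2/r^2}\,\bigl\la F_\Lambda(z^{1/r})\bigr\ra .
\]
\end{lem}

\begin{proof}
The harmonic polynomials of degree $j$ on $\mathbb R^{2k+2}$ restrict to the eigenspace with eigenvalue $\bigl((j+k)^2-k^2\bigr)/r^2$. The traces of $\gamma$ on these spaces have the generating function $(1-z^2)/\det(1-z\gamma)$. Hence the coefficient of $z^{j+k}$ in $F_\Lambda$ is the dimension of the $\Lambda$-invariant part of that eigenspace.
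\end{proof}

For the three-sphere and the trivial group, \eqref{F} equals $\sum_{j\ge1}j^2z^j$. Put
\[
B(z)=\sum_{j\ge1}j^2z^{4j}=\frac{z^4(1+z^4)}{(1-z^4)^3},\qquad
C(z)=\sum_{j\ge1}j^2z^{2j}=\frac{z^2(1+z^2)}{(1-z^2)^3}.
\]
Passing to the projective space removes the terms with even $j$. In $C$ these terms add up to $4B$. Therefore
\begin{equation}\label{three}
Z_{S^3(1/4)}=q^{-16}\la B\ra,\qquad
Z_{S^3(1/2)}=q^{-4}\la C\ra,\qquad
Z_{\RP^3(1/2)}=q^{-4}\la C-4B\ra .
\end{equation}

\subsection{A quotient of the nine-sphere of radius two}

Let $\Gamma\subset U(5)\subset SO(10)$ be generated by the cyclic permutation of the coordinates of $\mathbb C^5$ and by all diagonal matrices with entries in $\{\pm1,\pm i\}$. Its order is $5\cdot4^5$.

\begin{lem}\label{gamma}
We have $Z_{S^9(2)/\Gamma}=q^{-4}\la A\ra$, where
\[
A(z)=\frac{z^2(1-z)}5\bigl(\varphi(z)^5+4\varphi(z^5)\bigr),\qquad
\varphi(z)=\frac{1+z^2}{(1-z)^2(1+z)} .
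\]
\end{lem}

\begin{proof}
First observe that
\[
\frac14\sum_{\zeta^4=1}\frac1{(1-\zeta z)(1-\bar\zeta z)}
=\frac14\left(\frac1{(1-z)^2}+\frac1{(1+z)^2}+\frac2{1+z^2}\right)=\varphi(z^2).
\]
So the average of $1/\det(1-z\gamma)$ over the diagonal subgroup is $\varphi(z^2)^5$. An element of any of the four other cosets permutes the coordinate axes by a $5$-cycle. For it, $\det(1-z\gamma)=(1-\zeta z^5)(1-\bar\zeta z^5)$, where $\zeta$ is the product of its nonzero entries. On each coset $\zeta$ takes its four values equally often, so the average there is $\varphi(z^{10})$. Thus $F_\Gamma(z)=A(z^2)$, and Lemma~\ref{molien} applies with $k=4$ and $r=2$.
\end{proof}

Let $\mathcal V$ be the vector space over $\mathbb Q$ spanned by the functions $F_\Lambda$, where $\Lambda$ runs over the finite cyclic subgroups of $SO(10)$. Every element of $\mathcal V$ is divisible by $z^4$, so $A\notin\mathcal V$. It turns out that the generating function of $S^3(\frac12)$ makes up the difference.

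\begin{prop}\label{span}
The functions $A-C$ and $B$ belong to $\mathcal V$.
\end{prop}

\begin{proof}
Let $y=z+z^{-1}$. We use the identities
\begin{gather*}
1+z^2=zy,\qquad (1\pm z)^2=z(y\pm2),\qquad 1+z^4=z^2(y^2-2),\\
1\mp z^5=(1\mp z)\,z^2(y^2\pm y-1),\qquad 1+z^{10}=z^5(y^5-5y^3+5y).
\end{gather*}
They give
\begin{align*}
\frac{A}{z^{-1}-z}&=\frac15\cdot\frac{y^5}{(y-2)^5(y+2)^3}
+\frac45\cdot\frac{y^5-5y^3+5y}{(y^2-4)(y^2+y-1)^2(y^2-y-1)},\\
\frac{C}{z^{-1}-z}&=\frac{y}{(y^2-4)^2},\qquad\qquad
\frac{B}{z^{-1}-z}=\frac{y^2-2}{y^3(y^2-4)^2}.
\end{align*}
As $y\to\infty$, the first line equals
\[
\tfrac15\bigl(y^{-3}+4y^{-4}\bigr)+\tfrac45\bigl(y^{-3}-y^{-4}\bigr)+O(y^{-5})=y^{-3}+O(y^{-5}).
\]
The expression for $C$ is also $y^{-3}+O(y^{-5})$. Hence the quotients of $A-C$ and of $B$ by $z^{-1}-z$ lie in $\mathbb Q(y)$ and are $O(y^{-5})$. Their poles have order at most $5$ at $0$ and $\pm2$, and order at most $2$ at the roots of $y^2\pm y-1$. They have no other poles. The claim follows from Lemma~\ref{fractions}.
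\end{proof}

\subsection{The isospectral orbifolds}

\begin{thm}\label{main}
Let $n=12$ or $n\ge14$. There are closed oriented Riemannian orbifolds $X$ and $X'$ of dimension $n$ such that
\begin{enumerate}
\item the Laplace operators on functions of $X$ and $X'$ have the same eigenvalues with the same multiplicities;
\item $\Ric=8g$ on all of $X$;
\item on some component of $X'$, both $2$ and $32$ are eigenvalues of the Ricci tensor at every point.
\end{enumerate}
For $n=12$ the orbifold $X$ is locally modelled on $S^9(1)\times S^3(\frac12)$.
\end{thm}

\begin{proof}
Let $N=\bigl(S^9(2)/\Gamma\bigr)\times S^3(\frac14)$. By Lemma~\ref{gamma} and \eqref{three},
\[
Z_N=q^{-20}\la A\ra\la B\ra=q^{-20}\la A-C\ra\la B\ra+q^{-20}\la B\ra\la C\ra .
\]
In each product on the right we attach $q^{-16}$ to the first factor and $q^{-4}$ to the second. Using \eqref{three} again, we obtain
\begin{equation}\label{exchange}
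Z_N=q^{-16}\la A-C\ra\cdot\tfrac14\bigl(Z_{S^3(1/2)}-Z_{\RP^3(1/2)}\bigr)
+q^{-16}\la B\ra\cdot Z_{S^3(1/2)} .
\end{equation}
By Proposition~\ref{span} and Lemma~\ref{molien}, both $q^{-16}\la A-C\ra$ and $q^{-16}\la B\ra$ are rational linear combinations of heat traces of orbifolds $S^9(1)/\Lambda$. After clearing denominators in \eqref{exchange} we have
\[
m_0\,Z_N=\sum_{j=1}^{p}m_j\,Z_{E_j},\qquad m_0>0,\quad m_0,\dots,m_p\in\mathbb Z .
\]
Here each $E_j$ is $\bigl(S^9(1)/\Lambda_j\bigr)\times S^3(\frac12)$ or $\bigl(S^9(1)/\Lambda_j\bigr)\times\RP^3(\frac12)$, and so satisfies $\Ric=8g$. Write $mE$ for the disjoint union of $m$ copies of $E$, and set
\[
X=\bigsqcup_{j\ge1,\ m_j>0}m_jE_j,\qquad
X'=m_0N\ \sqcup\bigsqcup_{j\ge1,\ m_j<0}|m_j|E_j .
\]
Then $Z_X=Z_{X'}$. All groups involved preserve orientation, and the Ricci eigenvalues of $N$ are $2$ and $32$. This proves the theorem for $n=12$. For $n=12+d$ with $d\ge2$, multiply $X$ and $X'$ by the sphere $S^d$ of radius $\sqrt{(d-1)/8}$.
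\end{proof}

The Einstein equation may even fail on almost all of the second orbifold.

\begin{coro}
For every $\varepsilon>0$ there is a closed Einstein orbifold that is isospectral to a closed orbifold whose trace-free Ricci tensor vanishes only on a set of relative volume less than $\varepsilon$.
\end{coro}

\begin{proof}
Take $X$ and $X'$ as above, and let $\theta<1$ be the relative volume of the Einstein components of $X'$. The power $X^l$ is Einstein and isospectral to $(X')^l$. If a component of $(X')^l$ has a factor $N$, then its trace-free Ricci tensor vanishes nowhere. The other components have relative volume $\theta^l$.
\end{proof}

\begin{rem}
In the last term of \eqref{exchange} the two factors have exchanged roles. The series $B$ comes from the three-sphere in $N$ and is realised by quotients of $S^9(1)$. The series $C$ is taken out of the nine-dimensional factor of $N$ and is realised by $S^3(\frac12)$.

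The group $\Gamma$ has two tasks. It contains $-1$, which makes the exponents in $A$ integers. It also has no invariant harmonic polynomial of degree two, which explains the cancellation of $y^{-4}$ in Proposition~\ref{span}. Such a polynomial would give $N$ the eigenvalue $5$, below the Lichnerowicz bound for $\Ric=8g$.
\end{rem}

\section{Isospectral operators of Laplace type}\label{sec3}

We now turn to connected manifolds. Let $L$ be a real line bundle with a flat metric connection, and let $\Delta_L$ be its Laplace operator. Locally $\Delta_L$ is the Laplace operator on functions. In even dimension $n=2m$ its Einstein functional is, by \cite[Theorem~3.2]{DSZ23},
\[
\W\bigl(\nabla_V\nabla_W\Delta_L^{-m}\bigr)=\frac{v_{n-1}}6\int_MG(V,W)\,vol_g .
\]
For $n>2$ it is therefore proportional to the metric functional exactly when $g$ is Einstein.

\begin{thm}\label{line}
Let $n=48$ or $n\ge50$. There are connected closed Riemannian manifolds $M$ and $M'$ of dimension $n$, with flat real line bundles $L$ and $L'$, such that $\Delta_L$ and $\Delta_{L'}$ are isospectral, $M$ is Einstein, and $M'$ is not.
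\end{thm}

\begin{proof}
Put
\[
\Theta_r=\sum_{j\ge1}j^2q^{j^2/r^2},\qquad \Psi=\sum_{j\ge1,\ j\ \mathrm{odd}}j^2q^{j^2}.
\]
The heat trace of $S^3(r)$ is $q^{-1/r^2}\Theta_r$. The eigenfunctions with index $j$ have parity $(-1)^{j-1}$ under the antipodal map. So the even functions on $S^3(1)$ contribute $q^{-1}\Psi$, and the odd functions on $S^3(r)$ contribute $4q^{-1/r^2}\Theta_{r/2}$. The latter is the heat trace of the nontrivial flat real line bundle over $\RP^3(r)$.

Let $Y=\bigl(S^3(1)\times S^3(1)\bigr)/\{\pm1\}$, with $-1$ acting on both factors. The sections of its nontrivial flat real line bundle are the sums of functions that are even in one variable and odd in the other. Their heat trace is $8q^{-2}\Psi\,\Theta_{1/2}$.

Take $M=Y^6\times S^3(1)^4$, and let $L$ be the tensor product of the nontrivial bundles of the six factors $Y$. Then $\Ric=2g$ and
\[
\operatorname{Tr}e^{-t\Delta_L}=\bigl(8q^{-2}\Psi\,\Theta_{1/2}\bigr)^6\bigl(q^{-1}\Theta_1\bigr)^4
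=2^{18}q^{-16}\,\Psi^6\,\Theta_{1/2}^6\,\Theta_1^4 .
\]
Take $M'=\RP^3(1)^{11}\times S^3(\frac12)\times\RP^3(2)^4$. Let $L'$ be the tensor product of the nontrivial bundles of five of the factors $\RP^3(1)$ and of all four factors $\RP^3(2)$. Then
\begin{align*}
\operatorname{Tr}e^{-t\Delta_{L'}}
&=\bigl(q^{-1}\Psi\bigr)^6\bigl(4q^{-1}\Theta_{1/2}\bigr)^5\bigl(q^{-4}\Theta_{1/2}\bigr)\bigl(4q^{-1/4}\Theta_1\bigr)^4\\
&=2^{18}q^{-16}\,\Psi^6\,\Theta_{1/2}^6\,\Theta_1^4 .
\end{align*}
The Ricci eigenvalues of $M'$ are $2$, $8$ and $\frac12$. Both manifolds have dimension $48$. For $n\ge50$, multiply both by a round sphere with $\Ric=2g$.
\end{proof}

\section{Isospectral spectral triples and their Einstein functionals}\label{sec4}

We recall three definitions from \cite[Definitions 5.4, 5.5 and 6.2]{DSZ23}. For a spectral triple $(\mathcal A,\mathcal H,D)$ of dimension $n$, the metric and Einstein functionals of one-forms $v,w$ are
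\[
\mathfrak g_D(v,w)=\W\bigl(vw|D|^{-n}\bigr),\qquad
\mathcal G_D(v,w)=\W\bigl(v\{D,w\}D|D|^{-n}\bigr).
\]
The triple is \textit{Einstein} if $\mathcal G_D$ is a constant multiple of $\mathfrak g_D$. It is \textit{spectrally closed} if $\W(PD|D|^{-n})=0$ for all $P$ in the algebra generated by $\mathcal A$ and the one-forms.

\subsection{The cubic Dirac operator on $S^3\times\RP^3$}

Let $M_{r,s}=S^3(r)\times\RP^3(s)$. We view it as the group $SU(2)\times SO(3)$ with a bi-invariant metric. Choose a left-invariant orthonormal frame $e_1,\dots,e_6$ with $[e_a,e_b]=c_{abc}e_c$. Here $c$ is totally antisymmetric, and its only nonzero components, up to permutations, are $c_{123}=2/r$ and $c_{456}=2/s$. Then
\begin{equation}\label{lie}
\nabla_{e_a}e_b=\tfrac12c_{abc}e_c,\qquad
\Ric_{ab}=\tfrac14c_{aij}c_{bij},\qquad
\tfrac16R=r^{-2}+s^{-2}.
\end{equation}
Let $L$ be the nontrivial flat real line bundle over $M_{r,s}$, so that $\Delta_L=-e_ae_a$. Let $\gamma^1,\dots,\gamma^6$ be Hermitian $8\times8$ matrices with $\{\gamma^a,\gamma^b\}=2\delta^{ab}$. On $\mathcal H=L^2(M_{r,s},L\otimes\mathbb C^8)$ we consider the selfadjoint operator
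\[
D=i(\gamma^ae_a+T),\qquad
T=-\tfrac1{12}c_{abc}\gamma^a\gamma^b\gamma^c=-r^{-1}\gamma^1\gamma^2\gamma^3-s^{-1}\gamma^4\gamma^5\gamma^6 .
\]
This is Kostant's cubic Dirac operator \cite{Ko99} for one of the two spin structures. The formula for its square below is a special case of his.

\begin{lem}\label{square}
We have $D^2=\Delta_L+\frac16R$. The spectrum of $D$ consists of the numbers
\[
\pm\sqrt{j^2/r^2+4l^2/s^2},\qquad j,l\ge1,
\]
where each pair $(j,l)$ and each sign contributes the multiplicity $16j^2l^2$. In particular, the spectrum does not change when $(r,s)$ is replaced by $(s/2,2r)$.
\end{lem}

\begin{proof}
The two summands of $T$ anticommute, so $T^2=-r^{-2}-s^{-2}$. Moreover,
\begin{equation}\label{anti}
\{T,\gamma^b\}=-\tfrac12c_{bij}\gamma^i\gamma^j,\qquad
(\gamma^ae_a)^2=e_ae_a+\tfrac12c_{ijb}\gamma^i\gamma^je_b .
\end{equation}
The first-order terms in $D^2$ cancel, which gives the formula.

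Sections of $L$ are functions on $S^3\times S^3$ that are odd in the second variable. Hence $D^2$ has the eigenvalues $j^2/r^2+(2l)^2/s^2$, with multiplicities $8j^2(2l)^2$. Since $D$ anticommutes with $\gamma^1\cdots\gamma^6$, its spectrum is symmetric. The substitution $(r,s)\mapsto(s/2,2r)$ amounts to exchanging $j$ and $l$.
\end{proof}

\subsection{Spectral functionals for the cubic Dirac operator}

A differential form $w$, with components $w_a=w(e_a)$, acts on $\mathcal H$ as $w_a\gamma^a$. Einstein functionals of Dirac operators with torsion are studied in general in \cite{BDSZ25}. In our case there is a short direct computation.

\begin{prop}\label{functionals}
For one-forms $v,w$ and a section $P$ of the Clifford bundle of $M=M_{r,s}$,
\begin{align}
\mathfrak g_D(v,w)&=8v_5\int_Mg(v,w)\,vol_g,\label{gD}\\
\W\bigl(PD|D|^{-6}\bigr)&=iv_5\int_M\tr(PT)\,vol_g,\label{PD}\\
\mathcal G_D(v,w)&=-8v_5\int_M\Bigl(\tfrac13\Ric(v,w)+\tfrac12c_{acb}\,v_a(\nabla_{e_c}w)_b\Bigr)vol_g .\label{GD}
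\end{align}
\end{prop}

\begin{proof}
We use the following local formulas from \cite[(1.3), Theorems 2.3 and 2.4]{DSZ23}. They hold in dimension $n=2m$, for every function $f$ and all vector fields $V,W$:
\begin{gather*}
\W(f\Delta^{-m})=v_{n-1}\int f\,vol_g,\qquad
\W(fVW\Delta^{-m-1})=-\frac{v_{n-1}}n\int f\,g(V,W)\,vol_g,\\
\W(fVW\Delta^{-m})=\frac{v_{n-1}}6\int f\,G(V,W)\,vol_g .
\end{gather*}
The flat bundle $L$ does not affect residues. Let $K=(\Delta_L+\frac16R)^{-3}$, acting on sections of $L$, so that $|D|^{-6}=K\otimes1$. Up to terms of order $-10$ we have $K=\Delta_L^{-3}-\frac12R\Delta_L^{-4}$. Since $\frac16G+\frac1{12}Rg=\frac16\Ric$, we obtain
\begin{equation}\label{res}
\W(fK)=v_5\int f\,vol_g,\qquad
\W(fe_be_aK)=\frac{v_5}6\int f\,\Ric_{ab}\,vol_g,\qquad
\W(fe_aK)=0 .
\end{equation}
To see the last equality, note that the residue density of $\xi K$, for a left-invariant field $\xi$, is a constant multiple of $vol_g$. This constant is an $\mathrm{Ad}$-invariant linear function of $\xi$, so it vanishes. Formulas \eqref{gD} and \eqref{PD} follow at once from \eqref{res}.

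By \eqref{anti},
\[
v\{D,w\}D=-v_a\gamma^a\Bigl(e_c(w_b)\gamma^c\gamma^b+2w_be_b-\tfrac12w_bc_{bij}\gamma^i\gamma^j\Bigr)\bigl(\gamma^de_d+T\bigr).
\]
We take the matrix trace, using $\frac18\tr(\gamma^a\gamma^c\gamma^bT)=\frac12c_{acb}$ and \eqref{lie}. For certain functions $f_d$ the result is
\[
\tfrac18\tr\bigl(v\{D,w\}D\bigr)=-2v_aw_b\,e_be_a+f_de_d-\tfrac12c_{acb}\,v_ae_c(w_b)+\Ric(v,w).
\]
Now \eqref{res} gives
\[
\mathcal G_D(v,w)=8v_5\int_M\Bigl(\tfrac23\Ric(v,w)-\tfrac12c_{acb}\,v_ae_c(w_b)\Bigr)vol_g .
\]
Finally, $e_c(w_b)=(\nabla_{e_c}w)_b+\frac12c_{cbd}w_d$ and $\frac14c_{acb}c_{cbd}=\Ric_{ad}$. This yields \eqref{GD}.
\end{proof}

\subsection{The isospectral triples}

The torsion of $D$ is responsible for \eqref{PD} and for the last term of \eqref{GD}. Both disappear when we add a second copy with opposite torsion. Let $\iota$ be the inversion of the group $M_{r,s}$, and define
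\[
\mathcal D_{r,s}=D\oplus D\quad\text{on }\mathcal H\oplus\mathcal H,
\]
with $f\in C^\infty(S^3\times\RP^3)$ acting as $f\oplus(f\circ\iota)$. This is an even spectral triple of dimension six. It is regular, because $|D|$ is a pseudodifferential operator with scalar principal symbol.

\begin{thm}\label{triple}
The spectral triple defined by $\mathcal D=\mathcal D_{r,s}$ is spectrally closed, and
\[
\mathfrak g_{\mathcal D}(v,w)=16v_5\int_Mg(v,w)\,vol_g,\qquad
\mathcal G_{\mathcal D}(v,w)=-\frac{16}3v_5\int_M\Ric(v,w)\,vol_g .
\]
The operators $\mathcal D_{1,1}$ and $\mathcal D_{1/2,\,2}$ have the same eigenvalues with the same multiplicities. The first defines an Einstein spectral triple and the second does not.
\end{thm}

\begin{proof}
The one-forms of the triple are the operators $w\oplus\iota^*w$. The algebra that they generate together with the functions consists of operators $P\oplus\iota^*P$. So each functional of $\mathcal D$ is the sum of the corresponding functional of $D$ on the given arguments and on their pull-backs.

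The map $\iota$ is an isometry, and it changes the sign of the bi-invariant three-form $c$, hence of $T$. After a change of variables, the two contributions \eqref{PD} cancel, and so do the two terms containing $c$ in \eqref{GD}. The remaining terms are doubled. This proves spectral closedness and both formulas.

It follows that the triple is Einstein if and only if the metric is, that is, if and only if $r=s$. Isospectrality follows from Lemma~\ref{square}.
\end{proof}

In particular, the spectral actions $\operatorname{Tr}f(\mathcal D)$ of these two triples agree exactly, for every cutoff function $f$.

\section{Final remarks}

Theorem~\ref{main} rules out any criterion for the Einstein equation that uses only the spectrum on functions and is valid for all closed orbifolds. Theorem~\ref{line} rules out any spectral criterion on connected closed manifolds that is valid for all flat real line bundles. Theorem~\ref{triple} does the same for regular, spectrally closed, commutative spectral triples. Thus the Einstein functional of \cite{DSZ23} contains information that cannot be read from the eigenvalues.

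The question of Gordon and Szab\'o for functions on connected closed manifolds remains open. Our orbifolds cannot be replaced by manifolds with the same local models. The scalar curvature of $N$ is $114$ and that of the Einstein components is $96$. The singular strata make up for this difference in the heat expansion (cf.\ \cite{DGGW08}), whereas isospectral manifolds have the same mean scalar curvature. For the same reason the Levi-Civita Dirac operators of $M_{1,1}$ and $M_{1/2,\,2}$ are not isospectral. We do not know whether the spectrum of the Levi-Civita Dirac operator detects the Einstein condition.

\appendix
\section{Partial fractions and cyclic groups}

We keep the notation $y=z+z^{-1}$ and the space $\mathcal V$ of Section~\ref{sec2}. Let $\Sigma=\{0,\pm1,\pm2\}$, and let $\Sigma'\subset\mathbb Q(\sqrt5)$ be the set of the four roots of $y^2\pm y-1$. Every element of $\Sigma\cup\Sigma'$ has the form $2\cos\phi$, with $\phi$ a rational multiple of $\pi$.

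\begin{lem}\label{fractions}
Let $\rho\in\mathbb Q(y)$ be $O(y^{-5})$ at infinity. Assume that its poles lie in $\Sigma\cup\Sigma'$, and that they have order at most $5$ on $\Sigma$ and at most $2$ on $\Sigma'$. Then $(z^{-1}-z)\rho\in\mathcal V$.
\end{lem}

\begin{proof}
Let $\mathcal U=\mathcal V/(z^{-1}-z)$ denote the space of elements of $\mathcal V$ divided by $z^{-1}-z$. Let $\gamma\in SO(10)$ have finite order and rotation angles $\phi_1,\dots,\phi_5$, and put $c_j=2\cos\phi_j$. Then
\[
\frac{z^4(1-z^2)}{\det(1-z\gamma)}=(z^{-1}-z)\,\rho_\gamma,\qquad
\rho_\gamma=\prod_{j=1}^5\frac1{y-c_j}.
\]
So $\mathcal U$ contains the sum of $\rho_\gamma$ over any finite cyclic group. By M\"obius inversion, as in Artin's induction theorem, it also contains the sum over the generators of such a group. Replacing $\gamma$ by $\gamma^l$, with $l$ prime to the order of $\gamma$, acts on the $c_j$ as the Galois automorphism $\zeta\mapsto\zeta^l$. Let $\sigma$ be the conjugation of $\mathbb Q(\sqrt5)$. We conclude that
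\begin{equation}\label{orbit}
\prod_{j=1}^5\frac1{y-c_j}+\prod_{j=1}^5\frac1{y-\sigma c_j}\ \in\ \mathcal U
\qquad\text{for all }c_1,\dots,c_5\in\Sigma\cup\Sigma'.
\end{equation}
We reduce $\rho$ to zero by subtracting rational multiples of these functions. Each step preserves the hypotheses of the lemma.

First suppose that $\rho$ has a pole of order $p\in\{1,2\}$ at $c\in\Sigma'$. Its leading coefficient lies in $\mathbb Q(\sqrt5)$. The functions
\[
\frac1{(y-c)^p\,y^{5-p}},\qquad \frac1{(y-c)^p\,y^{4-p}(y-2)}
\]
have leading coefficients at $c$ whose ratio $(c-2)/c$ is irrational. These two coefficients are therefore a basis of $\mathbb Q(\sqrt5)$ over $\mathbb Q$. Subtracting a suitable rational combination of the two corresponding sums \eqref{orbit} lowers the order of the pole at $c$. The result has rational coefficients, so the order at $\sigma c$ is lowered too. The other points of $\Sigma'$ are not affected. Repeating this, we remove all poles in $\Sigma'$.

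Next suppose that $\rho$ has a pole of order $p$ at $c\in\Sigma$, with $2\le p\le5$. Choose $5-p$ distinct points $c_j\in\Sigma\setminus\{c\}$ and subtract a suitable rational multiple of $(y-c)^{-p}\prod_j(y-c_j)^{-1}$. This lowers the order at $c$ and creates only simple poles elsewhere.

We are left with a function that is $O(y^{-5})$ and has at most simple poles, all at the five points of $\Sigma$. It is a rational multiple of $\prod_{c\in\Sigma}(y-c)^{-1}$, which lies in $\mathcal U$ by \eqref{orbit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS17} I.~M. Adelstein, M.~R. Sandoval, \textit{The $G$-invariant spectrum and non-orbifold singularities}, arXiv:1607.05593.

\bibitem{BDSZ25} A.~Bochniak, L.~D\k{a}browski, A.~Sitarz, P.~Zalecki, \textit{On geometric spectral functionals}, preprint (2025).

\bibitem{ChCo97} A.~H. Chamseddine, A.~Connes, \textit{The spectral action principle}, Comm. Math. Phys. 186 (1997), 731--750.

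\bibitem{DSZ23} L.~D\k{a}browski, A.~Sitarz, P.~Zalecki, \textit{Spectral metric and Einstein functionals}, Adv. Math. 427 (2023), 109128.

\bibitem{DR08} P.~G. Doyle, J.~P. Rossetti, \textit{Isospectral hyperbolic surfaces have matching geodesics}, arXiv:math/0605765.

\bibitem{DR11} P.~G. Doyle, J.~P. Rossetti, \textit{Laplace-isospectral hyperbolic 2-orbifolds are representation-equivalent}, arXiv:1103.4372.

\bibitem{DGGW08} E.~B. Dryden, C.~S. Gordon, S.~J. Greenwald, D.~L. Webb, \textit{Asymptotic expansion of the heat kernel for orbifolds}, Michigan Math. J. 56 (2008), 205--238.

\bibitem{GS02} C.~S. Gordon, Z.~I. Szab\'o, \textit{Isospectral deformations of negatively curved Riemannian manifolds with boundary which are not locally isometric}, Duke Math. J. 113 (2002), 355--383.

\bibitem{GW97} C.~S. Gordon, E.~N. Wilson, \textit{Continuous families of isospectral Riemannian metrics which are not locally isometric}, J. Differential Geom. 47 (1997), 504--529.

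\bibitem{Ik80} A.~Ikeda, \textit{On lens spaces which are isospectral but not isometric}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 303--315.

\bibitem{Ka66} M.~Kac, \textit{Can one hear the shape of a drum?}, Amer. Math. Monthly 73 (1966), 1--23.

\bibitem{Ko99} B.~Kostant, \textit{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. 100 (1999), 447--501.

\bibitem{Pa70} V.~K. Patodi, \textit{Curvature and the fundamental solution of the heat operator}, J. Indian Math. Soc. 34 (1970), 269--285.

\bibitem{Sc01} D.~Schueth, \textit{Isospectral manifolds with different local geometries}, J. Reine Angew. Math. 534 (2001), 41--94.

\bibitem{Su85} T.~Sunada, \textit{Riemannian coverings and isospectral manifolds}, Ann. of Math. 121 (1985), 169--186.

\bibitem{Ta73} S.~Tanno, \textit{Eigenvalues of the Laplacian of Riemannian manifolds}, T\^ohoku Math. J. 25 (1973), 391--403.

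\end{thebibliography}
\end{document}
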